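\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\wt}{\widetilde}

\title{Coupling Alternating Set Functions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Geh\'er, Imolay, Lov\'asz, Maga, and Schwarcz proved that any two polymatroid functions have a polymatroid coupling. Polymatroid functions form the second level of Choquet's hierarchy of $k$-alternating functions, and the same authors asked whether their theorem holds on every level.

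In this paper, we solve the coupling problem for the whole hierarchy. We give an explicit $(k-1)$-alternating coupling of any number of $k$-alternating functions, and we prove that the loss of one order is unavoidable for every $k\ge3$. In fact, for $k\ge 3$, a function has a $k$-alternating coupling with every $k$-alternating function if and only if it is a coverage function.

As applications, we determine the best order of a coupling for factors of arbitrary prescribed orders, and we show that there is no universal $k$-alternating function for $3\le k<\infty$, although a single $(k-1)$-alternating function has all finite normalized $k$-alternating functions as quotients.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Any two probability measures are the marginals of a common measure, for instance of their product. For set functions that are not additive, the corresponding statement depends on which inequalities the joint function is required to satisfy. Following B\'erczi, Geh\'er, Imolay, Lov\'asz, Maga, and Schwarcz~\cite{BGILMS}, a function $\varphi\colon2^{S_1\times S_2}\to\bR$ is a {\it coupling} of $\varphi_1\colon2^{S_1}\to\bR$ and $\varphi_2\colon2^{S_2}\to\bR$ if
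\[
\varphi(X_1\times X_2)=\varphi_1(X_1)\cdot\varphi_2(X_2)
\]
whenever $X_1=S_1$ or $X_2=S_2$, and it is a {\it tensor product} if this holds for all $X_1$ and $X_2$. Two matroids may have no tensor product, by an example of Las Vergnas~\cite{LV}. In contrast, the main theorem of~\cite{BGILMS} provides a polymatroid coupling for any two polymatroid functions, and a matroid coupling for any two matroids.

Monotonicity and submodularity prescribe the signs of the first and second differences of a set function. Choquet's {\it $k$-alternating} functions~\cite{Choquet} are those whose differences alternate in sign up to order $k$. Thus the $2$-alternating functions are the polymatroid functions, and the classes shrink as $k$ grows. Their intersection is the class of {\it coverage functions}, which we also call $\infty$-alternating. Besides the case $k=2$, it is shown in~\cite{BGILMS} that a coverage function has a $k$-alternating tensor product with every $k$-alternating function. The first open problem of that paper asks whether any two $k$-alternating functions have a $k$-alternating coupling.

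\subsection{Our results and techniques}
\label{sec:our}

We first extend the coupling theorem to all orders, at the price of one order: any number of $k$-alternating functions have a $(k-1)$-alternating coupling (Theorem~\ref{thm:cross}). The coupling is given by a closed formula, and it is integer-valued if the factors are.

Our main result shows that this price has to be paid, and identifies the functions that never pay it. For every integer $k\ge3$, {\it a $k$-alternating function has a $k$-alternating coupling with every $k$-alternating function if and only if it is a coverage function} (Theorem~\ref{thm:char}). In particular, the question of~\cite{BGILMS} has a negative answer for each $k\ge3$, and the answer remains negative if one factor is assumed to be alternating of an arbitrarily high finite order. Together with the two positive results of~\cite{BGILMS}, this settles the whole range of parameters (Theorem~\ref{thm:order}). For factors of orders $k_1\le k_2\le\dots\le k_q$, the highest order that can be guaranteed for a coupling is
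\[
\begin{cases}
k_1&\text{if $k_1\le2$ or $k_2=\infty$},\\
k_1-1&\text{otherwise}.
\end{cases}
\]
We also obtain a sharp answer to the corresponding question on universal functions (Corollary~\ref{cor:universal}).

Both directions use the M\"obius transform, which presents a set function as the hitting probability of a random set with a signed distribution. Coverage functions are those for which the distribution is nonnegative. For the construction, we take one random set for each factor and place these sets on the axis-parallel lines through the point formed by their first elements.

For the obstruction, we fix a set $S$ and build a $k$-alternating test function $\theta$ on a large set $T$ that can only be coupled with functions on $S$ that are close to coverage functions (Theorem~\ref{thm:test}). Given a coupling on $T\times S$, we track a potential: the average number of points of the random set in a row that it meets. The test function is built by repeatedly adding mass to an element and then splitting that element into many. The splitting is designed so that a coupling must treat the new mass in the same way as the old one (Lemma~\ref{lem:split}), and so that any negative M\"obius coefficient carried by the new mass forces a proportional drop in the potential (Lemma~\ref{lem:detect}). The potential stays between $0$ and $|S|$ while the total mass tends to infinity. Hence the negative coefficients disappear after normalization.

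\subsection{Related work and motivation}
\label{sec:related}

\paragraph{Matroid products.}
The tensor products considered in~\cite{BGILMS} have since been related to common information~\cite{Padro} and to representability over skew fields~\cite{BGILPS}. These works concern order two. To our knowledge, the coupling problem was open for every finite $k\ge3$, and the closest earlier results are those recalled in Proposition~\ref{prop:known}. The shape of our construction is suggested by the matroid coupling of~\cite{BGILMS}, whose non-loops lie in the rows and columns indexed by two bases.

\paragraph{Capacities.}
Couplings that are merely increasing appear in optimal transport for capacities~\cite{GN,GSZ}. The description of higher-order monotonicity by M\"obius inversion is due to Chateauneuf and Jaffray~\cite{CJ}. Multiplying M\"obius coefficients and placing the products on rectangles is a standard way to multiply capacities~\cite{HJST}. We use the same coefficients but place them on crosses.

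\paragraph{Multiply monotone functions.}
Our test functions are assembled from truncated binomial coefficients. These are the discrete counterparts of the truncated powers in Williamson's representation of multiply monotone functions~\cite{Williamson}; see also~\cite{LL}. Lemma~\ref{lem:rigid} is a form of their well-known extremality.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation and collects the facts on differences that we need. Section~\ref{sec:cross} contains the construction. In Section~\ref{sec:obstruction}, we build the test functions and derive the characterization of coverage functions and the optimal order. Universal functions are treated in Section~\ref{sec:universal}, and Section~\ref{sec:open} lists two remaining questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}
Ground sets are finite, except in Section~\ref{sec:universal}. We write $[j]=\{1,\dots,j\}$, $X+y=X\cup\{y\}$, and $X-y=X\setminus\{y\}$, and we omit the braces around singletons. The family of $j$-element subsets of $V$ is $\binom Vj$. A set {\it meets} another if they intersect, and {\it misses} it otherwise. A function $\varphi\colon2^V\to\bR$ is {\it normalized} if $\varphi(\emptyset)=0$ and $\varphi(V)=1$. A {\it coupling} of functions $\varphi_i\colon 2^{S_i}\to\bR$, $i\in[q]$, is a set function on $S_1\times\dots\times S_q$ whose value on $\{x\mid x_i\in X\}$ is $\varphi_i(X)\prod_{j\ne i}\varphi_j(S_j)$ for all $i\in[q]$ and $X\subseteq S_i$.

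\paragraph{Alternating functions.}
Let $\varphi\colon2^V\to\bR$ satisfy $\varphi(\emptyset)=0$. For $j\ge1$ and $A_1,\dots,A_j,C\subseteq V$, the {\it bracket of order $j$} with {\it condition} $C$ is
\[
\varphi[A_1,\dots,A_j\mid C]\coloneqq-\sum_{I\subseteq[j]}(-1)^{|I|}\varphi\Bigl(C\cup\bigcup_{i\in I}A_i\Bigr).
\]
For example, $\varphi[A\mid C]=\varphi(A\cup C)-\varphi(C)$. The function $\varphi$ is {\it $k$-alternating} if all its brackets of order $k$ are nonnegative, and it is a {\it coverage function} if this holds for every $k$.

By M\"obius inversion, there are unique reals $m_\varphi(R)$, $\emptyset\ne R\subseteq V$, such that $\varphi(X)$ is the sum of $m_\varphi(R)$ over the sets $R$ meeting $X$. We call them the {\it coefficients} of $\varphi$. Inclusion--exclusion gives
\begin{equation}\label{eq:bracket}
\varphi[A_1,\dots,A_j\mid C]=\sum\{m_\varphi(R)\mid R\text{ meets every $A_i$ and misses }C\}.
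\end{equation}
Repeating an argument therefore does not change a bracket, so a $k$-alternating function is $j$-alternating for all $j\le k$. Also, $\varphi$ is a coverage function if and only if $m_\varphi\ge0$. We will use three further consequences of~\eqref{eq:bracket}.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]\itemsep0em
\item\label{B:diff} $\varphi[A_1,\dots,A_j\mid C]-\varphi[A_1,\dots,A_j\mid C\cup A]=\varphi[A_1,\dots,A_j,A\mid C]$.
\item\label{B:chain} If each $A_i$ is linearly ordered and $A_i^{<x}$ is the set of elements preceding $x$ in $A_i$, then
\[
\varphi[A_1,\dots,A_j\mid C]=\sum_{x_1\in A_1,\dots,x_j\in A_j}\varphi[x_1,\dots,x_j\mid C\cup A_1^{<x_1}\cup\dots\cup A_j^{<x_j}].
\]
\item\label{B:zero} If $\varphi[A_1,\dots,A_j\mid C']=0$ for all $C'\supseteq C$, then $m_\varphi(R)=0$ whenever $R$ meets every $A_i$ and misses $C$. In particular, if $\varphi$ is increasing and $\varphi(C)=\varphi(V)$, then $m_\varphi(R)=0$ whenever $R$ misses $C$.
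\end{enumerate}
For~\ref{B:chain}, classify the sets $R$ by their first element in each $A_i$. For~\ref{B:zero}, take $C'=V\setminus R$ and use induction on $|R|$.

The next statement combines Theorem~3.3, Theorem~3.18, and Corollary~3.21 of~\cite{BGILMS}.

\begin{prop}[B\'erczi et al.]\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item Any two $2$-alternating functions have a $2$-alternating coupling.
\item For $1\le k\le\infty$, a coverage function and a $k$-alternating function have a $k$-alternating tensor product.
\end{enumerate}
\end{prop}

\paragraph{Differences.}
For $f\colon2^V\to\bR$ and $A,C\subseteq V$, let $\nabla_Af(C)\coloneqq\sum_{A'\subseteq A}(-1)^{|A'|}f(C\cup A')$. This is zero if $A$ meets $C$. We call $f$ {\it $k$-decreasing} if $\nabla_Af\ge0$ for all $A$ with $0\le|A|\le k$. Put $\bar\varphi\coloneqq\varphi(V)-\varphi$. Then $\nabla_A\bar\varphi(C)=\varphi[x_1,\dots,x_j\mid C]$ for $A=\{x_1,\dots,x_j\}\neq\emptyset$. Hence, by~\ref{B:chain}, $\varphi$ is $k$-alternating if and only if $\bar\varphi$ is $k$-decreasing.

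\paragraph{Truncated binomial coefficients.}
For integers $j\ge0$ and $x$, let $b_j(x)\coloneqq\binom xj$ if $x\ge j$, and $b_j(x)\coloneqq0$ otherwise. Each $b_j$ is increasing, and $b_j(x)=b_j(x-1)+b_{j-1}(x-1)$ for $j\ge1$. Thus, for $f(X)=b_j(N-|X|)$ and disjoint sets $A$ and $X$,
\begin{equation}\label{eq:binom}
\nabla_Af(X)=\begin{cases}
b_{j-|A|}(N-|X|-|A|)&\text{if }|A|\le j,\\
1&\text{if $|A|=j+1$ and $|X|=N-j$},\\
0&\text{if $|A|=j+1$ and $|X|\ne N-j$}.
\end{cases}
\end{equation}
In particular, $f$ is $(j+1)$-decreasing on every ground set. For example, for $\ell\ge1$, the function
\begin{equation}\label{eq:example}
\zeta_\ell(X)\coloneqq\ell-b_{\ell-1}(\ell-|X|),\qquad X\subseteq[\ell+1],
\end{equation}
is $\ell$-alternating. It is not $(\ell+1)$-alternating, since $\nabla_{[\ell+1]}\bar\zeta_\ell(\emptyset)=\ell-(\ell+1)<0$.

\begin{lem}\label{lem:rigid}
Let $1\le j\le N\le|V|$, and let $F,F'\colon 2^V\to\bR$ be $(j+1)$-decreasing functions such that $F(X)+F'(X)=\gamma\, b_j(N-|X|)$ for a constant $\gamma$. Then $F(\emptyset)/\binom Nj$ is the average of $\nabla_AF(\emptyset)$ over $A\in\binom Vj$.
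\end{lem}
\begin{proof}
Let $f(i)$ be the average of $F$ over $\binom Vi$. As $F,F'\ge0$, we have $f(i)=0$ for $N-j<i\le N$. If $|A|=j+1$ and $|X|<N-j$, then the nonnegative numbers $\nabla_AF(X)$ and $\nabla_AF'(X)$ add up to zero by~\eqref{eq:binom}, so both vanish. Averaging over disjoint pairs $A,X$ shows that the $(j+1)$st difference of $f$ vanishes at every $i<N-j$. Hence $f$ agrees on $\{0,\dots,N\}$ with a polynomial of degree at most $j$. Its $j$ known roots give $f(i)=\mu\, b_j(N-i)$ for some $\mu$. By~\eqref{eq:binom}, both quantities in the statement equal $\mu$.
\end{proof}

\section{Coupling alternating functions}
\label{sec:cross}

We begin with the construction. Let $S=S_1\times\dots\times S_q$, and fix a linear order on each $S_i$. For $a\in S$ and $Z\subseteq S$, let $Z_{a,i}$ be the set of those $s\in S_i$ for which replacing the $i$th coordinate of $a$ by $s$ gives a point of $Z$. Given functions $\varphi_i\colon 2^{S_i}\to\bR$ that vanish on the empty set, define
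\begin{equation}\label{eq:cross}
\varphi(Z)\coloneqq\prod_{i=1}^q\varphi_i(S_i)-\sum_{a\in S}\ \prod_{i=1}^q\varphi_i[a_i\mid S_i^{<a_i}\cup Z_{a,i}].
\end{equation}

\begin{thm}\label{thm:cross}
Let $k\ge2$ be an integer and let $\varphi_1,\dots,\varphi_q$ be $k$-alternating. Then the function $\varphi$ defined in~\eqref{eq:cross} is a $(k-1)$-alternating coupling of $\varphi_1,\dots,\varphi_q$. It is integer-valued if every $\varphi_i$ is.
\end{thm}
\begin{proof}
Consider tuples $(R_1,\dots,R_q)$ of nonempty sets $R_i\subseteq S_i$. The {\it weight} of a tuple is $\prod_im_{\varphi_i}(R_i)$, and its {\it center} is $a=(\min R_1,\dots,\min R_q)$. Its {\it cross} consists of the points obtained from $a$ by replacing, for one index $i$, the coordinate $a_i$ by an element of $R_i$.

The total weight of all tuples is $\prod_i\varphi_i(S_i)$. A cross with center $a$ misses $Z$ if and only if $R_i$ misses $Z_{a,i}$ for every $i$. By~\eqref{eq:bracket}, the summand of~\eqref{eq:cross} indexed by $a$ is thus the total weight of the tuples with center $a$ whose cross misses $Z$. Consequently, $\varphi(Z)$ is the total weight of the tuples whose cross meets $Z$. The projection of a cross to $S_i$ is $R_i$, so $\varphi$ is a coupling, and $\varphi(\emptyset)=0$.

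Let $A\subseteq S$ with $|A|\le k-1$. A cross with center $a$ contains $A$ if and only if each point of $A$ differs from $a$ in at most one coordinate and $A_{a,i}\subseteq R_i$ for every $i$. Summing over the centers that satisfy the first condition, we get
\[
\nabla_A\bar\varphi(Z)=\sum_a\prod_{i=1}^q\nabla_{A_{a,i}+a_i}\bar\varphi_i\bigl(S_i^{<a_i}\cup Z_{a,i}\bigr).
\]
Every factor is nonnegative because $|A_{a,i}+a_i|\le k$. Hence $\varphi$ is $(k-1)$-alternating. Integrality is clear from~\eqref{eq:cross}.
\end{proof}

Note that~\eqref{eq:cross} can be evaluated with $O(q|S|)$ calls to value oracles for the factors.

\section{Obstructions to coupling}
\label{sec:obstruction}

Throughout Sections~\ref{sec:prep}--\ref{sec:existence}, we fix an integer $k\ge3$ and a set $S$ of size $n\ge1$, and we put
\[
d\coloneqq k-1,\qquad e\coloneqq k-2,\qquad M\coloneqq d+2^n-1.
\]
Our goal is the following theorem.

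\begin{thm}\label{thm:test}
For every $\varepsilon>0$, there is a normalized $k$-alternating function $\theta$ on a finite set with the following property. If a normalized function $\varphi\colon2^S\to\bR$ has a $k$-alternating coupling with $\theta$, then $m_\varphi(A)\ge-\varepsilon$ for every nonempty $A\subseteq S$.
\end{thm}

\subsection{Preparations}
\label{sec:prep}

The induction requires a class slightly larger than that of $k$-alternating couplings. For a set $T$ and $X\subseteq T$, write $\wt X\coloneqq X\times S$. The sets $\wt t$, $t\in T$, are the {\it rows} of $T\times S$. A function $\psi\colon2^{T\times S}\to\bR$ with $\psi(\emptyset)=0$ is {\it admissible} if
\[
\psi[x_1,\dots,x_j\mid C]\ge0
\]
for all $j\in[k]$, all points $x_1,\dots,x_j$, and all $C$, except possibly when $j=k$ and all the points lie in one row. By~\ref{B:chain}, all brackets of order at most $k-1$ of an admissible function are nonnegative, so the function is increasing and submodular. A bracket of order $k$ is nonnegative whenever two of its $k$ arguments meet no common row.

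It follows that admissibility is preserved by convex combinations, by limits, and by the following operations for $X\subseteq T$: {\it deleting} the rows of $X$, that is, restricting $\psi$ to $(T\setminus X)\times S$; {\it contracting} them, that is, passing to $\psi[\,\cdot\mid\wt X]$; and {\it merging} them into a new row $\wt a$, where the point $(a,s)$ stands for the set $X\times s$.

A {\it lift} of $\theta\colon2^T\to\bR$ is an admissible function $\psi$ with $\psi(\wt X)=\theta(X)$ for all $X\subseteq T$. For a lift $\psi$, a set $Y\subseteq S$, and an element $t$ with $\theta(t)>0$, let
\[
\psi^{\col}(Y)\coloneqq\psi(T\times Y),\qquad\sigma_t(\psi)\coloneqq\frac1{\theta(t)}\sum_{s\in S}\psi((t,s)).
\]
Since $\psi$ is increasing, $0\le\sigma_t(\psi)\le n$. Our potential will be a weighted average of these numbers.

\subsection{Binomial functions}
\label{sec:binomial}

For $N\ge M$, let $P=P_N$ be a set of size $N+2^n$, and define
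\[
\omega_N(X)\coloneqq1-\frac{b_d(N-|X|)}{\binom Nd},\qquad X\subseteq P.
\]
By~\eqref{eq:binom}, this function is normalized and $k$-alternating, and its value on singletons is $d/N$. Its restriction to any $B\in\binom PN$ has coefficient $1/\binom Nd$ on the $d$-element subsets of $B$ and zero elsewhere. We first show that lifts inherit this structure. For a lift $\psi$, let $m^B$ denote the coefficients of the restriction of $\psi$ to $\wt B$.

\begin{lem}\label{lem:support}
Let $\psi$ be a lift of $\omega_N$ and let $B\in\binom PN$. Then $m_\psi(R)=0$ if $R$ misses more than $N-d$ rows, and $m^B(R)=0$ unless $R$ meets exactly $d$ rows. Consequently,
\begin{equation}\label{eq:decomp}
\psi(Z)=\sum_{D\in\binom Bd}\psi\bigl[Z\cap\wt D\bigm|\wt{B\setminus D}\bigr]\qquad\text{for all }Z\subseteq\wt B.
\end{equation}
\end{lem}
\begin{proof}
If $|X|>N-d$, then $\psi(\wt X)=1$. By~\ref{B:zero}, this proves the first assertion, and it also shows that $m^B(R)=0$ if $R$ meets fewer than $d$ rows.

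Suppose that $R\subseteq\wt B$ contains points $x_1,\dots,x_k$ in distinct rows. Partition $B$ into $X_1,\dots,X_k$ with $x_i\in\wt X_i$. No $d$-element set meets all the parts, so
\[
\psi[\wt X_1,\dots,\wt X_k\mid\emptyset]=\omega_N[X_1,\dots,X_k\mid\emptyset]=0.
\]
Given $C\subseteq\wt B\setminus\{x_1,\dots,x_k\}$, order $\wt X_i$ so that $C\cap\wt X_i$ comes first and $x_i$ next. Then~\ref{B:chain} expands the left-hand side into nonnegative terms, one of which is $\psi[x_1,\dots,x_k\mid C]$. This bracket is therefore zero, as it also is when $C$ contains some $x_i$. By~\ref{B:zero}, $m^B(R)=0$.

Each $R$ with $m^B(R)\ne0$ now lies in $\wt D$ for exactly one $D\in\binom Bd$, and~\eqref{eq:decomp} follows from~\eqref{eq:bracket}.
\end{proof}

Call a lift {\it symmetric} if it is invariant under the permutations of $P$. For a symmetric lift $\psi$ of $\omega_N$, the quantities
\begin{equation}\label{eq:lambda}
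\lambda(Y)\coloneqq\psi(B\times Y)\quad(Y\subseteq S),\qquad\delta\coloneqq\sum_{s\in S}\lambda(s)-\sigma_p(\psi)
\end{equation}
do not depend on the choice of $B\in\binom PN$ and $p\in P$. The next lemma bounds the negative coefficients of $\lambda$ in terms of $\delta$. It is essential that the constant does not depend on $N$.

\begin{lem}\label{lem:detect}
There is a constant $K=K(k,n)\ge0$ such that, for every $N\ge M$ and every symmetric lift of $\omega_N$, we have $\delta\ge0$ and $m_\lambda(A)\ge-K\delta$ for all nonempty $A\subseteq S$.
\end{lem}
\begin{proof}
Let $p\in D\subseteq B$ with $|D|=d$ and $|B|=N$. By~\eqref{eq:decomp} and symmetry,
\begin{equation}\label{eq:local}
\lambda(Y)=\binom Nd\psi\bigl[D\times Y\bigm|\wt{B\setminus D}\bigr]
\end{equation}
and $\psi((p,s))=\binom{N-1}{d-1}\psi[(p,s)\mid\wt{B\setminus D}]$. As $\omega_N(p)=d/N$, we obtain
\begin{equation}\label{eq:delta}
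\delta=\binom Nd\sum_{s\in S}\psi\bigl[D\times s\bigm|\wt{B\setminus D}+(p,s)\bigr]\ge0.
\end{equation}
Contract $N-M$ rows of $B\setminus D$ and multiply by $\binom Nd/\binom Md$. The result is a symmetric lift of $\omega_M$, which has the same $\lambda$ and $\delta$ by~\eqref{eq:local} and~\eqref{eq:delta}. Hence we may assume that $N=M$.

The symmetric lifts of $\omega_M$ form a polytope, on which $\delta$ and $m_\lambda(A)$ are linear functions. It suffices to show that $\delta=0$ implies $m_\lambda\ge0$. Indeed, a sufficiently large $K$ then works at each of the finitely many vertices, and hence everywhere. So assume that $\delta=0$.

\begin{cl}\label{cl:rect}
Every set $R$ with $m_\psi(R)\ne0$ is a rectangle $R'\times A$. Moreover, for nonempty $A\subseteq S$ and $X\subseteq P$,
\[
h_A(X)\coloneqq\sum_{\emptyset\ne R'\subseteq P\setminus X}m_\psi(R'\times A)=m_\lambda(A)\frac{b_d(M-|X|)}{\binom Md}.
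\]
\end{cl}
\begin{proof}
Every bracket in~\eqref{eq:delta} is zero, for all choices of $B$, $D$, and $p$. By monotonicity and submodularity, it remains zero when its condition is enlarged. By~\ref{B:zero}, a set $R\subseteq\wt D$ with $m^B(R)\ne0$ contains $D\times s$ as soon as it meets $D\times s$. With Lemma~\ref{lem:support}, this shows that $m^B$ is supported on the sets $D\times A$ with $D\in\binom Bd$. By~\eqref{eq:local}, $m^B(D\times A)=m_\lambda(A)/\binom Md$.

Let $p,p'\in P$ be distinct and let $s,s'\in S$. Choosing $B$ to contain $p$ and $p'$, we get
\[
\psi[(p',s),(p,s')\mid(p,s)]=0.
\]
The two arguments lie in different rows and $k\ge3$. By~\ref{B:diff} and admissibility, this bracket therefore remains zero when its condition is enlarged arbitrarily within $P\times S$. By~\ref{B:zero}, if $m_\psi(R)\ne0$ and $R$ contains $(p',s)$ and $(p,s')$, then it contains $(p,s)$. That is, $R$ is a rectangle.

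If $|X|>M-d$, both sides of the claimed formula vanish by Lemma~\ref{lem:support}. Otherwise, choose $B\supseteq X$. The coefficient $m^B(R_0)$ is the sum of $m_\psi(R)$ over the sets $R$ with $R\cap\wt B=R_0$, and $m_\psi(R)=0$ if $R$ misses $\wt B$. Hence $h_A(X)$ is the sum of $m^B(D\times A)$ over $D\in\binom{B\setminus X}d$, as required.
\end{proof}

We now isolate a single coefficient $m_\lambda(A_0)$. Write $S=\{s_1,\dots,s_n\}$ and $\nu(A)\coloneqq\sum_{s_i\in A}2^{i-1}$, so that $\nu$ is injective and $\nu\le M-d$. Choose pairwise disjoint subsets $E=\{p_1,\dots,p_k\},X_0,X_1,\dots,X_n$ of $P$ with
\[
|E|=k,\qquad|X_0|=M-d-\nu(A_0),\qquad|X_i|=2^{i-1}\quad(i\in[n]).
\]
This is possible because their total size is at most $d+2^{n+1}-2<|P|$. Let $Z\coloneqq\wt X_0\cup\bigcup_{i=1}^n(X_i\times s_i)$. A nonempty rectangle $R'\times A$ misses $Z$ if and only if $R'$ misses $X_A\coloneqq X_0\cup\bigcup_{s_i\in A}X_i$. Moreover, $|X_A|=M-d$ if and only if $A=A_0$. By admissibility, Claim~\ref{cl:rect}, and~\eqref{eq:binom},
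\[
0\le\psi[\wt p_1,\dots,\wt p_k\mid Z]=\sum_{\emptyset\ne A\subseteq S}\nabla_Eh_A(X_A)=\frac{m_\lambda(A_0)}{\binom Md}.
\]
This proves the lemma.
\end{proof}

\subsection{Splitting an element}
\label{sec:split}

We next replace an element $a$ of a $k$-alternating function by a copy of $\omega_N$. We also add a set $O$ of auxiliary elements. Their mass is negligible, but they force every lift to behave on the new rows in the same way, up to scaling, before and after the old rows are contracted.

Call a number a {\it binomial ratio} if it equals $\binom ue/\binom ve$ for some integers $e\le u\le v$. Since $e\ge1$, the binomial ratios are dense in $[0,1]$: taking $u=\lfloor xv\rfloor$ with $0<x\le1$ and $v\to\infty$ gives the limit $x^e$.

\begin{lem}\label{lem:split}
Let $\eta$ be a $k$-alternating function on $U+a$, where $a\notin U$. Suppose that $\eta(a)>0$ and that $\eta[a\mid U]/\eta(a)$ is a binomial ratio. Then there are a finite set $O$ and, for every $N\ge M$, a $k$-alternating function $\Theta_N$ on the disjoint union $U\cup O\cup P_N$, invariant under the permutations of $P=P_N$, such that the following hold for $B\in\binom PN$.
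\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:limit} As $N\to\infty$, we have $\Theta_N(C)\to\eta(C)$ and $\Theta_N(C\cup B)\to\eta(C+a)$ for all $C\subseteq U$, and $\Theta_N(O\cup(P\setminus B))\to0$.
\item\label{it:omega} The restriction of $\Theta_N$ to $P$ is $\eta(a)\,\omega_N$.
\item\label{it:tie} Every lift $\Psi$ of $\Theta_N$ satisfies
\[
\frac{\Psi[B\times Y\mid\wt U]}{\eta[a\mid U]}=\frac{\Psi(B\times Y)}{\eta(a)}\qquad\text{for all }Y\subseteq S.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q(C)\coloneqq\eta[a\mid C]$ for $C\subseteq U$. This function is $d$-decreasing by~\ref{B:diff}. By assumption, $Q(\emptyset)=\gamma\binom ve$ and $Q(U)=\gamma\binom ue$ for some $\gamma>0$ and $e\le u\le v$. If $u<v$, put $\tau\coloneqq(Q-Q(U))/(Q(\emptyset)-Q(U))$. If $u=v$, then $Q$ is constant, and we put $\tau\coloneqq0$. In both cases $\tau$ is $d$-decreasing with values in $[0,1]$. Take a new set $O$ of size $v$, and define
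\[
H(C\cup X)\coloneqq\gamma\bigl(\tau(C)\,b_e(v-|X|)+(1-\tau(C))\,b_e(u-|X|)\bigr),\qquad C\subseteq U,\ X\subseteq O.
\]
Then $0\le H\le\eta(a)$, and for $C\subseteq U$ and $X\subseteq O$ we have
\begin{equation}\label{eq:H}
H(C)=Q(C),\qquad H(X)=\gamma\,b_e(v-|X|),\qquad H(U\cup X)=\gamma\,b_e(u-|X|).
\end{equation}
The function $H$ is $d$-decreasing. Indeed, let $|A|\le d=e+1$ and let $A$ miss $C\cup X$. If $A\subseteq O$, then $\nabla_AH\ge0$ by~\eqref{eq:binom}. Otherwise $i\coloneqq|A\cap O|\le e$, and
\[
\nabla_AH(C\cup X)=\gamma\,\nabla_{A\cap U}\tau(C)\bigl(b_{e-i}(v-|X|-i)-b_{e-i}(u-|X|-i)\bigr)\ge0.
\]

Let $\rho(C)\coloneqq2^{|(U\cup O)\setminus C|}-1$ and $L\coloneqq d\,2^k\eta(a)$. For $C\subseteq U\cup O$ and $X\subseteq P$, write $C_U=C\cap U$ and define
\begin{equation}\label{eq:G}
\begin{split}
G(C\cup X)\coloneqq\bar\eta(C_U+a)&+Q(C_U)\frac{b_d(N-1-|X|)}{\binom Nd}\\
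&+H(C)\frac{b_{d-1}(N-1-|X|)}{\binom Nd}+\frac LN\rho(C).
\end{split}
\end{equation}
This function vanishes on $U\cup O\cup P$. We set $\Theta_N\coloneqq G(\emptyset)-G$, so that $\bar\Theta_N=G$.

\begin{cl}
The function $\Theta_N$ is $k$-alternating.
\end{cl}
\begin{proof}
Clearly $G\ge0$. Let $1\le|A|\le k$, let $A$ miss $C\cup X$, and put $i\coloneqq|A\cap P|$. We show that $\nabla_AG(C\cup X)\ge0$.

Suppose that $i=0$. Since $Q(C_U)=\bar\eta(C_U)-\bar\eta(C_U+a)$, the sum of the first two terms of~\eqref{eq:G} is, for fixed $X$, a convex combination of $\bar\eta(C_U)$ and $\bar\eta(C_U+a)$. Its contribution is thus nonnegative. In the third term, $H$ is multiplied by a number between $0$ and $d/N$, so this term contributes at least $-2^k\eta(a)d/N=-L/N$. The last term contributes at least $L/N$, as $\nabla_A\rho(C)=2^{|(U\cup O)\setminus(C\cup A)|}\ge1$.

If $i\ge1$, only the two middle terms contribute. Each is the product of a $d$-decreasing function of $C$ and a $d$-decreasing function of $X$. This settles the case $1\le i\le d$, since then $|A\setminus P|\le d$ as well. Finally, if $i=k$, then $A\subseteq P$. The sum of the middle terms equals
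\[
\bigl(Q(C_U)-H(C)\bigr)\frac{b_d(N-1-|X|)}{\binom Nd}+H(C)\frac{b_d(N-|X|)}{\binom Nd},
\]
which is $k$-decreasing in $X$ because $Q(C_U)=H(C_U)\ge H(C)\ge0$.
\end{proof}

For $C\subseteq U$ and $X\subseteq P$, formula~\eqref{eq:G} reads
\[
G(C\cup X)=\bar\eta(C+a)+Q(C)\bigl(1-\omega_N(X)\bigr)+\frac LN\rho(C).
\]
This gives the first two limits in~\ref{it:limit}, and also
\begin{equation}\label{eq:cond}
\Theta_N[X\mid C]=Q(C)\,\omega_N(X)\qquad(C\subseteq U,\ X\subseteq P).
\end{equation}
The case $C=\emptyset$ is~\ref{it:omega}. In particular, $\Theta_N(P\setminus B)\le2^n\eta(a)d/N$. By~\eqref{eq:G}, we also have $\Theta_N(O)\le(\eta(a)d+L\rho(\emptyset))/N$. Subadditivity gives the last limit in~\ref{it:limit}.

It remains to prove~\ref{it:tie}. Fix $\Psi$ and $Y$. For $D\in\binom Bd$ and $C\subseteq U\cup O$, let
\[
F_D(C)\coloneqq\Psi\bigl[D\times Y\bigm|\wt C\cup\wt{B\setminus D}\bigr],\qquad
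F'_D(C)\coloneqq\Psi\bigl[\wt D\bigm|(D\times Y)\cup\wt C\cup\wt{B\setminus D}\bigr].
\]
By~\ref{B:diff}, a difference of order $j\le d$ of either function is a bracket of $\Psi$ with one argument inside $\wt D$ and $j$ arguments that are rows of $U\cup O$. Hence both functions are $d$-decreasing. By~\eqref{eq:G},
\[
F_D(C)+F'_D(C)=G\bigl(C\cup(B\setminus D)\bigr)-G(C\cup B)=\frac{H(C)}{\binom Nd}.
\]
In view of~\eqref{eq:H}, we may apply Lemma~\ref{lem:rigid} with $V=O$ and $j=e$ to $X\mapsto F_D(X)$ and to $X\mapsto F_D(U\cup X)$. For $A\in\binom Oe$, the function $\nabla_AF_D$ is decreasing, so $\nabla_AF_D(\emptyset)\ge\nabla_AF_D(U)$. Averaging over $A$, we obtain
\[
\frac{F_D(\emptyset)}{\binom ve}\ge\frac{F_D(U)}{\binom ue}.
\]
The same inequality holds for $F'_D$, while for $F_D+F'_D$ the two sides are equal. Therefore $F_D(\emptyset)/Q(\emptyset)=F_D(U)/Q(U)$.

For $C\in\{\emptyset,U\}$, the function $\Psi[\,\cdot\mid\wt C]/Q(C)$ on $P\times S$ is a lift of $\omega_N$ by~\eqref{eq:cond}. Thus~\eqref{eq:decomp} gives $\Psi[B\times Y\mid\wt C]=\sum_DF_D(C)$, and~\ref{it:tie} follows by summing over $D$.
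\end{proof}

\subsection{Existence of test functions}
\label{sec:existence}

Let $K$ be the constant of Lemma~\ref{lem:detect}. Let $\theta$ be a $k$-alternating function on a set $T$, and let $w$ be a probability vector on $T$ such that $\theta(t)>0$ whenever $w_t>0$. We call $(\theta,w)$ a {\it $c$-test} if
\begin{equation}\label{eq:test}
m_{\psi^{\col}}(A)\ge K\sum_{t\in T}w_t\,\sigma_t(\psi)-c
\end{equation}
for every lift $\psi$ of $\theta$ and every nonempty $A\subseteq S$. Here and below, terms with $w_t=0$ are omitted. We show that the total mass of a test can be increased at an arbitrarily small cost in $c$.

\begin{lem}\label{lem:step}
Let $(\theta,w)$ be a $c$-test on $T$, let $a\in T$ satisfy $w_a>0$, and let $\varepsilon>0$. Then there is a $(c+\varepsilon)$-test $(\theta',w')$ on a set $T'\supseteq T-a$ such that $w'$ agrees with $w$ on $T-a$ and $\theta'(T')\ge\theta(T)+w_a/2$.
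\end{lem}
\begin{proof}
Put $U\coloneqq T-a$. For $\alpha\in(w_a/2,w_a]$, let $\eta$ be the $k$-alternating function obtained from $\theta$ by adding $\alpha$ to the value of every set containing $a$. The ratio
\[
\frac{\eta[a\mid U]}{\eta(a)}=\frac{\theta[a\mid U]+\alpha}{\theta(a)+\alpha}\in(0,1]
\]
is either identically $1$, or continuous and strictly increasing in $\alpha$. Hence we can fix $\alpha$ so that it is a binomial ratio. Let $\Theta_N$ be given by Lemma~\ref{lem:split}, and let $w^N$ equal $w$ on $U$, zero on $O$, and $w_a/|P|$ on each element of $P$. For large $N$, the function $\Theta_N$ is positive on the elements of the support of $w^N$, and its total mass exceeds $\theta(T)+w_a/2$. It remains to show that $(\Theta_N,w^N)$ is a $(c+\varepsilon)$-test for all large $N$.

Suppose not. Then there are a nonempty $A\subseteq S$ and, for infinitely many $N$, a lift $\Psi_N$ of $\Theta_N$ violating the required inequality for $A$. This inequality is affine in $\Psi_N$ and invariant under the permutations of $P$. After averaging, we may thus assume that $\Psi_N$ is invariant under them. For $p\in P$, we then have
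\begin{equation}\label{eq:violation}
m_{\Psi_N^{\col}}(A)<K\sum_{t\in U}w_t\,\sigma_t(\Psi_N)+Kw_a\,\sigma_p(\Psi_N)-c-\varepsilon.
\end{equation}
Choose $B\in\binom PN$. Let $\chi_N$ be the function on $T\times S$ obtained from $\Psi_N$ by deleting the rows of $O\cup(P\setminus B)$ and merging those of $B$ into $\wt a$. These functions are uniformly bounded. Passing to a subsequence, we may assume that $\chi_N\to\chi$ and $\sigma_p(\Psi_N)\to\sigma$.

By Lemma~\ref{lem:split}\ref{it:limit}, $\chi$ is a lift of $\eta$. Moreover, $\Psi_N^{\col}\to\chi^{\col}$, since monotonicity and subadditivity give $0\le\Psi_N^{\col}-\chi_N^{\col}\le\Theta_N(O\cup(P\setminus B))$. Hence~\eqref{eq:violation} yields
\begin{equation}\label{eq:limit}
m_{\chi^{\col}}(A)\le K\sum_{t\in U}w_t\,\sigma_t(\chi)+Kw_a\sigma-c-\varepsilon.
\end{equation}
Let $\lambda(Y)\coloneqq\chi(a\times Y)/\eta(a)$ and $\delta\coloneqq\sum_{s\in S}\lambda(s)-\sigma$. By Lemma~\ref{lem:split}\ref{it:omega}, the restriction of $\Psi_N/\eta(a)$ to $P\times S$ is a symmetric lift of $\omega_N$, and its quantities~\eqref{eq:lambda} converge to $\lambda$ and $\delta$. Lemma~\ref{lem:detect} therefore gives
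\begin{equation}\label{eq:pay}
\delta\ge0\qquad\text{and}\qquad m_\lambda(A)\ge-K\delta.
\end{equation}

We now remove the added mass from $\chi$. Put $\beta\coloneqq\alpha/\eta[a\mid U]\in(0,1]$, and define
\[
\psi(Z)\coloneqq\chi(Z)-\beta\,\chi[Z\mid\wt U],\qquad Z\subseteq T\times S.
\]
By Lemma~\ref{lem:split}\ref{it:tie}, we have $\chi[a\times Y\mid\wt U]=\eta[a\mid U]\,\lambda(Y)$, and so
\begin{equation}\label{eq:remove}
\psi(Z)=\chi(Z)-\alpha\,\lambda(\{s\in S\mid(a,s)\in Z\}).
\end{equation}

\begin{cl}
The function $\psi$ is a lift of $\theta$.
\end{cl}
\begin{proof}
Since $\lambda$ is normalized, \eqref{eq:remove} gives $\psi(\wt X)=\theta(X)$. For admissibility, note that
\[
\psi[x_1,\dots,x_j\mid C]=\chi[x_1,\dots,x_j\mid C]-\beta\,\chi[x_1,\dots,x_j\mid C\cup\wt U].
\]
If some $x_i$ lies in $\wt U$, the last term vanishes, and the required inequalities are inherited from $\chi$. Otherwise all the points lie in the row $\wt a$, so we only need to consider $j\le k-1$. By~\ref{B:diff}, the right-hand side equals
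\[
(1-\beta)\,\chi[x_1,\dots,x_j\mid C]+\beta\,\chi[x_1,\dots,x_j,\wt U\mid C].
\]
Both brackets are nonnegative, the second because $x_1$ and $\wt U$ meet no common row.
\end{proof}

By~\eqref{eq:remove}, we have $\chi^{\col}=\psi^{\col}+\alpha\lambda$, and $\sigma_t(\psi)=\sigma_t(\chi)$ for $t\in U$ with $w_t>0$. Also, $\psi(a\times Y)=\theta(a)\lambda(Y)$, so $\sigma_a(\psi)=\sigma+\delta$. Applying~\eqref{eq:test} to $\psi$, and using~\eqref{eq:pay} and $\alpha\le w_a$, we get
\begin{align*}
m_{\chi^{\col}}(A)&=m_{\psi^{\col}}(A)+\alpha\,m_\lambda(A)\\
&\ge K\sum_{t\in U}w_t\,\sigma_t(\chi)+Kw_a(\sigma+\delta)-c-K\alpha\delta\\
&\ge K\sum_{t\in U}w_t\,\sigma_t(\chi)+Kw_a\sigma-c.
\end{align*}
This contradicts~\eqref{eq:limit} and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Start with $T=\{a\}$ and $\theta(a)=w_a=1$. For any lift $\psi$, the values of $\psi^{\col}$ lie in $[0,1]$, so its coefficients are at least $-2^n$. Thus we have a $c_0$-test with $c_0\coloneqq2^n+Kn$.

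Given a test $(\theta,w)$, a {\it round} consists of applying Lemma~\ref{lem:step} in turn to each element of the support of $w$. The elements not yet treated keep their weights, so a round increases the total mass by at least $1/2$. In the $i$th round, choose the errors so that their sum is at most $2^{-i}$. We obtain $(c_0+1)$-tests of arbitrarily large total mass. Fix one, $(\theta_0,w)$ on $T$, with $\theta_0(T)\ge(c_0+1)/\varepsilon$, and let $\theta\coloneqq\theta_0/\theta_0(T)$.

Suppose that $\theta$ and a normalized function $\varphi$ have a $k$-alternating coupling. Multiplying it by $\theta_0(T)$ gives a lift $\psi$ of $\theta_0$ with $\psi^{\col}=\theta_0(T)\varphi$. Since $\sigma_t(\psi)\ge0$, inequality~\eqref{eq:test} gives $\theta_0(T)\,m_\varphi(A)\ge-(c_0+1)$, and hence $m_\varphi(A)\ge-\varepsilon$.
\end{proof}

\subsection{Applications}
\label{sec:applications}

We can now prove our main result. It shows that, for $3\le k<\infty$, the coverage assumption in Proposition~\ref{prop:known}(b) cannot be weakened, even if one asks only for a coupling.

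\begin{thm}\label{thm:char}
Let $k\ge3$ be an integer and let $\varphi\colon2^S\to\bR$ be $k$-alternating. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\varphi$ is a coverage function,
\item $\varphi$ has a $k$-alternating tensor product with every $k$-alternating function,
\item $\varphi$ has a $k$-alternating coupling with every $k$-alternating function.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:known}(b), (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). The zero function is a coverage function, so after scaling we may assume that $\varphi$ is normalized. By Theorem~\ref{thm:test}, $m_\varphi\ge-\varepsilon$ for every $\varepsilon>0$. Hence $m_\varphi\ge0$, which is (i).
\end{proof}

\begin{rem}
If $\varphi$ is not a coverage function, the function witnessing the failure of (iii) can be chosen integer-valued. Indeed, the normalized $k$-alternating functions on $T$ form a rational polytope, and by compactness those having a $k$-alternating coupling with $\varphi$ form a closed subset. If this subset is proper, it misses a rational point of the polytope, which we can scale.
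\end{rem}

Combining the construction with the obstruction gives the optimal order in every case.

\begin{thm}\label{thm:order}
Let $q\ge2$ and $1\le k_1\le\dots\le k_q\le\infty$. Let $k^*$ be the largest $k\le\infty$ such that any functions $\varphi_1,\dots,\varphi_q$, where $\varphi_i$ is $k_i$-alternating, have a $k$-alternating coupling. Then $k^*=k_1$ if $k_1\le2$ or $k_2=\infty$, and $k^*=k_1-1$ otherwise.
\end{thm}
\begin{proof}
We start with the lower bounds. If $k_1=1$, then $Z\mapsto\prod_i\varphi_i(\pi_i(Z))$ is an increasing coupling, where $\pi_i$ is the projection to $S_i$. If $k_1=2$ or $k_2=\infty$, apply the appropriate part of Proposition~\ref{prop:known} repeatedly. In the remaining case, apply Theorem~\ref{thm:cross} with $k=k_1$.

For the upper bounds, note that a $k$-alternating coupling of nonzero functions gives, by projection and scaling, a $k$-alternating coupling of any subfamily. In particular, each factor is $k$-alternating. If $k_1<\infty$, the choice $\varphi_1=\zeta_{k_1}$ from~\eqref{eq:example} thus shows that $k^*\le k_1$. If $k_1\ge3$ and $k_2<\infty$, let $\varphi_2=\zeta_{k_2}$. This is not a coverage function, so by Theorem~\ref{thm:char} some $k_1$-alternating function $\varphi_1$ has no $k_1$-alternating coupling with it. Choosing the other factors to be nonzero coverage functions, we get $k^*\le k_1-1$.
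\end{proof}

\section{Universal functions}
\label{sec:universal}

The definition of a $k$-alternating function applies verbatim to a function $\Phi$ on an algebra of subsets of a possibly infinite set $J$. For a partition of $J$ into finitely many, possibly empty, members $(J_s)_{s\in S}$ of the algebra, the corresponding {\it quotient} of $\Phi$ is $Y\mapsto\Phi(\bigcup_{s\in Y}J_s)$. For $k=2$ and $k=\infty$, there is a $k$-alternating function that has every finite normalized $k$-alternating function as a quotient~\cite[Corollaries~4.3 and~4.4]{BGILMS}. On the levels in between, exactly one order is lost.

\begin{cor}\label{cor:universal}
Let $k\ge3$ be an integer. There is a $(k-1)$-alternating function on a set algebra that has every finite normalized $k$-alternating function as a quotient. No $k$-alternating function on any set algebra has this property.
\end{cor}
\begin{proof}
Let $(\varphi_i)_{i\in I}$ list the normalized $k$-alternating functions on the sets $[n]$, $n\ge1$, and let $S_i$ be the ground set of $\varphi_i$. On $J\coloneqq\prod_{i\in I}S_i$, consider the algebra of sets that depend on finitely many coordinates. For every nonempty finite set of coordinates, take the coupling~\eqref{eq:cross}. These couplings are consistent: omitting one of at least two coordinates maps the cross of a tuple onto the cross of the remaining sets, and the coefficients of the omitted function add up to $1$. They therefore define a function $\Phi$ on the algebra. Every bracket involves only finitely many coordinates, so $\Phi$ is $(k-1)$-alternating by Theorem~\ref{thm:cross}. Partitioning $J$ by the $i$th coordinate gives the quotient $\varphi_i$.

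If a $k$-alternating function has normalized quotients $\theta$ and $\varphi$, given by partitions $(J_t)_{t\in T}$ and $(J'_s)_{s\in S}$, then the partition $(J_t\cap J'_s)_{(t,s)\in T\times S}$ gives a $k$-alternating coupling of $\theta$ and $\varphi$. By Theorem~\ref{thm:char}, there are normalized $k$-alternating functions $\theta$ and $\varphi$ for which this is impossible.
\end{proof}

\section{Conclusions and open problems}
\label{sec:open}

We have determined the order of alternation that a coupling can retain, for any number of factors of any orders. The class of $k$-alternating functions is closed under coupling exactly when $k\in\{1,2,\infty\}$. On every other level, the coverage functions are the only members that can be coupled within the class with all the others.

Two related questions are not answered here.
\begin{enumerate}\itemsep0em
\item For $k=2$, condition (iii) of Theorem~\ref{thm:char} always holds, while (ii) can fail. Are (i) and (ii) still equivalent? That is, must a polymatroid function that has a polymatroid tensor product with every polymatroid function be a coverage function?
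\item The proof of Theorem~\ref{thm:test} uses compactness and gives no explicit bound on the size of the test function. How small can the ground sets of two $k$-alternating functions without a $k$-alternating coupling be?
\end{enumerate}

\begin{thebibliography}{99}\itemsep0em

\bibitem{BGILMS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, B.~Maga, and T.~Schwarcz, \emph{Matroid products via submodular coupling}, Advances in Combinatorics 2026:11. Extended abstract in Proc.\ STOC 2025, 2074--2085.

\bibitem{BGILPS}
K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and T.~Schwarcz, \emph{Interaction between skew-representability, tensor products, extension properties, and rank inequalities}, arXiv:2507.10709.

\bibitem{CJ}
A.~Chateauneuf and J.-Y.~Jaffray, \emph{Some characterizations of lower probabilities and other monotone capacities through the use of M\"obius inversion}, Math. Social Sci. \textbf{17} (1989), 263--283.

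\bibitem{Choquet}
G.~Choquet, \emph{Theory of capacities}, Ann. Inst. Fourier \textbf{5} (1954), 131--295.

\bibitem{GN}
S.~G.~Gal and C.~P.~Niculescu, \emph{Kantorovich's mass transport problem for capacities}, arXiv:1907.03749.

\bibitem{GSZ}
M.~Ghossoub, D.~Saunders, and K.~S.~Zhang, \emph{Bounds on Choquet risk measures in finite product spaces with ambiguous marginals}, arXiv:2212.01533.

\bibitem{HJST}
E.~Hendon, H.~J.~Jacobsen, B.~Sloth, and T.~Tran{\ae}s, \emph{The product of capacities and belief functions}, Math. Social Sci. \textbf{32} (1996), 95--108.

\bibitem{LV}
M.~Las~Vergnas, \emph{On products of matroids}, Discrete Math. \textbf{36} (1981), 49--55.

\bibitem{LL}
C.~Lef\`evre and S.~Loisel, \emph{On multiply monotone distributions, continuous or discrete, with applications}, J. Appl. Probab. \textbf{50} (2013), 827--847.

\bibitem{Padro}
C.~Padr\'o, \emph{Tensor product of polymatroids and common information}, arXiv:2502.06714.

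\bibitem{Williamson}
R.~E.~Williamson, \emph{Multiply monotone functions and their Laplace transforms}, Duke Math. J. \textbf{23} (1956), 189--207.

\end{thebibliography}

\end{document}
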